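\documentclass[aps,prl,twocolumn,reprint]{revtex4-2}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Irreversible efficiency and sharp finite-time Carnot theorem for heat engines with multiple heat baths beyond linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Carnot theorem limits the efficiency of a heat engine through the extreme temperatures of its baths, but it does not quantify the cost of a finite cycle time.
For engines with multiple baths, this cost has been expressed by a thermodynamic length when the temperature differences are small and the driving is slow.
Here we remove both restrictions.
Starting from an exact formula for the efficiency, we find the shortest time in which a given cycle can reach a given efficiency, and the highest efficiency at a given power for a given temperature protocol.
The results hold for every classical working substance with Ohmic friction and, by a sum rule, for its weakly coupled quantum counterpart.
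The substance enters only through its total damping rate $\kappa$.
In particular, a cycle of period $\mathcal T$ and entropy intake $\Delta S$ obeys $\eta\le 1-(T_{\rm min}/T_{\rm max})[(\kappa\mathcal T+\Delta S)/(\kappa\mathcal T-\Delta S)]^2$.
An explicit family of engines shows that these limits cannot be improved.
\end{abstract}

\maketitle

The strength of Carnot's theorem~\cite{Carnot} is that it makes no reference to the working substance and that an explicit cycle attains it.
For an engine that meets any number of baths with temperatures between $T_{\rm min}$ and $T_{\rm max}$, it reads
\begin{equation}
\eta=\frac{W}{Q_{\rm in}}\le 1-\frac{T_{\rm min}}{T_{\rm max}}\equiv\eta_{\rm C},\label{carnot}
\end{equation}
where $W$ is the work delivered in one cycle and $Q_{\rm in}$ is all the heat absorbed.
The optimal cycle, however, has an infinite period $\mathcal T$, and its power $P=W/\mathcal T$ is zero.

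Izumida~\cite{Izumida} obtained the finite-time correction for multiple baths from linear response theory.
To lowest order in $T_{\rm max}-T_{\rm min}$ and in the speed of a control parameter $\lambda$,
\begin{equation}
\eta=\eta_{\rm rev}-\frac{\int_0^{\mathcal T}R\dot\lambda^2dt}{T_{\rm min}\Delta S}
\le\eta_{\rm rev}-\frac{\mathcal L^2}{T_{\rm min}\Delta S\,\mathcal T}.\label{linear}
\end{equation}
Here $\eta_{\rm rev}$ is the efficiency of the same cycle run reversibly, $R$ is the generalized friction, $\mathcal L=\oint\sqrt R\,|d\lambda|$ is the thermodynamic length~\cite{SB}, and $\Delta S$ is the entropy intake.
It follows that the efficiency at maximum power is at most $\eta_{\rm C}/2$ in this regime.

Several results reach outside this regime.
The bound $\eta\le\eta_{\rm rev}$ holds for arbitrary cycles, as does a bound built from correlations in the state of the engine~\cite{Gabetti}.
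Power--efficiency trade-offs hold at any speed, with coefficients evaluated on that state~\cite{SST,DS,VS}.
Geometric bounds at finite temperature difference are known for slow driving and a different efficiency~\cite{BS,FD}.
Exact optima have been found for two-bath low-dissipation engines~\cite{EKLV,Exact,Zhai} and for scaled Hamiltonians~\cite{Ye}.
They are also known for the endoreversible model, which postulates Newton's law of heat transfer~\cite{CA,CY,Amelkin}.
That model describes a weakly damped particle in special traps~\cite{DKL,Chen,Movilla}, and conditions for its efficiency at maximum power are still being studied~\cite{Izumida26}.
Closest to our method, Dechant and Sasa~\cite{DS} proved an instantaneous inequality between the heat and entropy fluxes of classical Langevin systems.
To our knowledge, what is still missing is a multiple-bath bound with both virtues of Eq.~(\ref{carnot}), one that is independent of the potential and the state and is also sharp at finite speed.

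In this Letter, we obtain such bounds.
We first extend the equality in Eq.~(\ref{linear}) to an exact one for general dynamics.
For Ohmic baths, we then extend the inequality of Dechant and Sasa to quantum systems and prove its converse: every pair of fluxes that saturates it can be realized to any accuracy.
This gives a nonperturbative length bound, a finite-time Carnot theorem, and the complete power--efficiency front for any temperature protocol.

We set $k_{\rm B}=1$ and write $[u]_\pm=\max(\pm u,0)$.
Consider a working substance in a periodic state, coupled to a bath whose temperature $T(t)\in[T_{\rm min},T_{\rm max}]$ is piecewise continuous.
Let $j(t)$ be the heat flux into the substance and $S(t)$ its Shannon or von Neumann entropy, which we take to be absolutely continuous.
The entropy production rate is $\sigma=\dot S-j/T\ge0$.
The absorbed and rejected heats are $Q_{\rm in}=\int_0^{\mathcal T}[j]_+dt$ and $Q_{\rm out}=\int_0^{\mathcal T}[j]_-dt$, and we assume $W=Q_{\rm in}-Q_{\rm out}>0$.

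By the cycle we mean the loop traced by $(S(t),T(t))$, where $S$ is the actual, nonequilibrium entropy.
The loop alone determines
\begin{equation}
Q_\pm=\oint T[dS]_\pm,\quad \Delta S=\oint[dS]_+,\quad \eta_{\rm rev}=1-\frac{Q_-}{Q_+}.
\end{equation}
From $j=T(\dot S-\sigma)$ we have $W=\eta_{\rm rev}Q_+-\int T\sigma dt$ and $Q_{\rm in}=Q_+-\int T\min(\sigma,[\dot S]_+)dt$.
Substituting these into $W=\eta Q_{\rm in}$ gives
\begin{align}
\eta&=\eta_{\rm rev}-\frac1{Q_+}\int_0^{\mathcal T}T\left\{\sigma-\eta\min(\sigma,[\dot S]_+)\right\}dt\label{exact}\\
&\le\eta_{\rm rev}-\frac1{Q_+}\int_0^{\mathcal T}wT\sigma\,dt,\label{weighted}
\end{align}
where $w=1-\eta$ when $\dot S>0$ and $w=1$ otherwise.
Equation~(\ref{weighted}) is an equality if $j\ge0$ whenever $\dot S>0$.
No particular dynamics has been assumed.
In the linear response regime, $T\sigma\simeq R\dot\lambda^2$, $Q_+\simeq T_{\rm min}\Delta S$, and the term proportional to $\eta$ is of higher order, so Eq.~(\ref{exact}) reduces to Eq.~(\ref{linear}).

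To control $\sigma$ at any speed, we now specify the coupling to the bath.
The Hamiltonian is $H=\sum_ip_i^2/2m_i+U(\bm x,t)$, where $U$ may contain arbitrary interactions and driving.
Each coordinate has an Ohmic friction coefficient $\gamma_i>0$, and the total damping rate is
\begin{equation}
\kappa=\sum_i\gamma_i/m_i.
\end{equation}
We show that, at every instant and for every $\theta>0$,
\begin{equation}
j-\theta\dot S\le\kappa\big(\sqrt T-\sqrt\theta\big)^2.\label{key}
\end{equation}

In the classical case, $\dot x_i=v_i=p_i/m_i$ and $\dot p_i=-\partial_iU-\gamma_iv_i+\sqrt{2\gamma_iT}\,\xi_i$, with independent unit white noises $\xi_i$.
We assume that the phase-space density $\rho$ is regular enough for integration by parts.
The Hamiltonian flow contributes to neither $j$ nor $\dot S$, and the Kramers equation gives
\begin{align}
j&=\kappa T-\sum_i\gamma_i\langle v_i^2\rangle,\\
\dot S&=-\kappa+T\sum_i\gamma_i\langle(\partial_{p_i}\ln\rho)^2\rangle.
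\end{align}
Since $\langle v_i\partial_{p_i}\ln\rho\rangle=-1/m_i$, the right side of Eq.~(\ref{key}) minus the left side equals
\begin{equation}
\sum_i\gamma_i\Big\langle\big(v_i+\sqrt{T\theta}\,\partial_{p_i}\ln\rho\big)^2\Big\rangle\ge0.\label{square}
\end{equation}
This classical case is equivalent to Eq.~(27) of Ref.~\cite{DS}.

In the quantum case, we use the weak-coupling master equation built on the instantaneous Hamiltonian, whose spectrum we take to be discrete~\cite{BP}.
This equation requires driving that is slow compared with the bath correlations and Bohr frequencies, but not compared with the relaxation.
Let $x_{i\omega}$ be the part of $x_i$ that lowers the energy by $\hbar\omega>0$.
Define $L_{i\omega}=\sqrt{2\gamma_i\omega/\hbar}\,x_{i\omega}$, $\alpha=\hbar\omega/T$, and $n(\alpha)=1/(e^\alpha-1)$.
The Ohmic dissipator is
\begin{equation}
\sum_{i,\,\omega>0}\left\{[n(\alpha)+1]\,\mathcal D[L_{i\omega}]+n(\alpha)\,\mathcal D[L_{i\omega}^\dagger]\right\},
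\end{equation}
with $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$.
The remaining terms of the master equation are unitary or purely dephasing, so they carry no heat and cannot lower $S$.
Projecting the identity $[x_i,[H,x_i]]=\hbar^2/m_i$ onto the eigenspaces of $H$ gives the Thomas--Reiche--Kuhn sum rule in the form~\cite{noteTRK}
\begin{equation}
\sum_{i,\,\omega>0}[L_{i\omega},L_{i\omega}^\dagger]=\kappa.\label{trk}
\end{equation}

Write $\rho=\sum_\mu\rho_\mu|\mu\rangle\langle\mu|$, where the $|\mu\rangle$ need not be energy eigenstates.
We assume that all $\rho_\mu>0$ and that the sums below converge absolutely.
For each $(i,\omega,\mu,\nu)$, put $g=|\langle\mu|L_{i\omega}|\nu\rangle|^2$, $\beta=\ln(\rho_\mu/\rho_\nu)$, and
\begin{equation}
h=g(\rho_\mu-\rho_\nu),\quad J=g\{n(\alpha)\rho_\mu-[n(\alpha)+1]\rho_\nu\}.
\end{equation}
Summing over all four labels, we have $j=\sum JT\alpha$ and $\dot S\ge\sum J\beta$, while Eq.~(\ref{trk}) gives $\sum h=\kappa$.
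It is therefore enough to prove
\begin{equation}
J(T\alpha-\theta\beta)\le h\big(\sqrt T-\sqrt\theta\big)^2\label{term}
\end{equation}
for each term, including those with $h<0$.

If $\beta=0$, then $h=0$ and $J\le0$, so Eq.~(\ref{term}) holds.
Otherwise $J=h[n(\alpha)-n(\beta)]$.
For $\beta>0$ we have $h\ge0$, and Cauchy's mean value theorem gives
\begin{equation}
n(\alpha)-n(\beta)=C(\zeta)\Big(\frac1\alpha-\frac1\beta\Big),\quad C(\zeta)=\frac{(\zeta/2)^2}{\sinh^2(\zeta/2)},\label{mvt}
\end{equation}
with $\zeta$ between $\alpha$ and $\beta$.
Equation~(\ref{term}) then follows from $0<C\le1$ and
\[
\Big(\frac1\alpha-\frac1\beta\Big)(T\alpha-\theta\beta)=T+\theta-\frac{T\alpha}{\beta}-\frac{\theta\beta}{\alpha}\le\big(\sqrt T-\sqrt\theta\big)^2.
\]
For $\beta<0$ we have
\[
n(\alpha)-n(\beta)=\frac12\coth\frac\alpha2+\frac12\coth\frac{|\beta|}2\ge\frac1\alpha+\frac1{|\beta|}.
\]
Hence $[n(\alpha)-n(\beta)](T\alpha+\theta|\beta|)\ge(\sqrt T+\sqrt\theta)^2$.
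Multiplying by $h\le0$ gives Eq.~(\ref{term}) again.
This proves Eq.~(\ref{key}) in the presence of arbitrary coherence, degeneracy, and population inversion.

Let $y=\dot S/\kappa$.
Taking $\theta\to\infty$ in Eq.~(\ref{key}) shows that $y>-1$.
The choice $\theta=T/(1+y)^2$ then gives
\begin{equation}
j\le\frac{\kappa Ty}{1+y},\qquad \sigma\ge\frac{\kappa y^2}{1+y}.\label{flux}
\end{equation}
Equality is Newton's law with conductance $\kappa$ for a body at temperature $T/(1+y)$.
By an \emph{ideal engine} we mean a bounded, piecewise continuous, periodic function $y(t)$ with zero mean and $\inf y>-1$, together with the flux that saturates Eq.~(\ref{flux}).

We next show that every ideal engine is a limit of classical engines with the same $T(t)$ and the same period.
It suffices to treat one degree of freedom, because the fluxes of independent ones with a common $y$ add up.
Take a smooth, positive, periodic function $r(t)$, and let
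\begin{equation}
D(t)=2\gamma\int_{-\infty}^te^{-2\kappa(t-t')}T(t')r(t')^2dt'\label{D}
\end{equation}
be the periodic solution of $\dot D=-2\kappa D+2\gamma Tr^2$.
Choose the trap $U=k(t)x^2/2$ with
\begin{equation}
k=\frac{D}{mr^4}-\frac{m\ddot r+\gamma\dot r}{r}.\label{k}
\end{equation}
The moments $X=\langle x^2\rangle$, $Y=\langle xp\rangle$, and $Z=\langle p^2\rangle$ obey $\dot X=2Y/m$, $\dot Y=Z/m-kX-\kappa Y$, and $\dot Z=-2kY-2\kappa Z+2\gamma T$.
These equations are solved exactly by $X=r^2$, $Y=mr\dot r$, and $Z=D/r^2+m^2\dot r^2$.
The centered Gaussian with these moments is thus a periodic state with $S=\frac12\ln D+{\rm const}$, and
\begin{equation}
1+y=\frac{mTr^2}{D},\qquad j=\frac{\kappa Ty}{1+y}-\gamma\dot r^2.\label{gauss}
\end{equation}
The rescaling $r\to\epsilon r$ gives $D\to\epsilon^2D$.
It leaves $y$ unchanged, multiplies the loss $\gamma\dot r^2$ by $\epsilon^2$, and makes $k$ positive for small $\epsilon$.

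Given a target $y$, set $D_0=\exp(2\kappa\int_0^ty\,dt')$ and $r_0^2=(1+y)D_0/mT$.
This pair satisfies Eq.~(\ref{D}).
Smoothing $r_0$ gives functions $r_l$ that converge to it almost everywhere, with uniform positive upper and lower bounds.
By Eq.~(\ref{D}), $D_l\to D_0$ uniformly, so $y_l\to y$ boundedly almost everywhere.
Finally, rescale each $r_l$ so that $k>0$ and $\int\gamma\dot r_l^2dt\to0$.
Then $\dot S$ and $j$ converge in $L^1$ to those of the ideal engine.
Consequently the loop, the power, and the efficiency converge as well.

We now return to the efficiency.
Because $S$ is periodic, $\int_0^{\mathcal T}(1+y)dt=\mathcal T$, however fast the engine runs.
Equation~(\ref{flux}) and the Cauchy--Schwarz inequality thus give $\mathcal T\int wT\sigma dt\ge(\int\sqrt{w\kappa T}\,|y|dt)^2$.
With the lengths $\mathcal L_\pm=\oint\sqrt{T/\kappa}\,[dS]_\pm$, Eq.~(\ref{weighted}) becomes
\begin{equation}
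\eta\le\eta_{\rm rev}-\frac{\big(\sqrt{1-\eta}\,\mathcal L_++\mathcal L_-\big)^2}{Q_+\mathcal T}.\label{main}
\end{equation}
This has the form of Eq.~(\ref{linear}), but nothing has been expanded.
It is a quadratic inequality for $\sqrt{1-\eta}$ whose coefficients depend only on the loop and on $\kappa\mathcal T$.

To find the exact optimum, fix an efficiency $0<\eta<\eta_{\rm rev}$ and a piecewise smooth loop with finitely many rising ($dS>0$) and falling ($dS<0$) arcs.
The variable $\delta=T|y|/(1+y)$ ranges over $(0,T)$ on rising arcs and over $(0,\infty)$ on falling arcs.
On these arcs, $T\sigma dt\ge\delta|dS|$ and $\kappa(1+y)dt=T|dS|/\delta$.
Hence
\begin{equation}
\oint w\delta\,|dS|\le(\eta_{\rm rev}-\eta)Q_+,\qquad\kappa\mathcal T\ge\oint\frac T\delta|dS|.\label{two}
\end{equation}
Both are equalities for an ideal engine that spends no time at constant $S$.
Define
\begin{equation}
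\delta_c=\begin{cases}\min\big\{T,\ c\sqrt{T/(1-\eta)}\big\}&(dS>0),\\ c\sqrt T&(dS<0),\end{cases}\label{delta}
\end{equation}
where $c>0$ is fixed by $\oint w\delta_c|dS|=(\eta_{\rm rev}-\eta)Q_+$.
The left side increases continuously from $0$ to $\infty$ with $c$, so $c$ exists and is unique.
At each point, $\delta_c$ minimizes $w\delta+c^2T/\delta$ over the closure of the allowed range.
Integrating this statement and using the first inequality in Eq.~(\ref{two}), we get
\[
c^2\oint\Big(\frac T\delta-\frac T{\delta_c}\Big)|dS|\ge\oint w(\delta_c-\delta)|dS|\ge0.
\]
The second inequality then yields
\begin{equation}
\mathcal T\ge\mathcal T_{\rm min}(\eta)\equiv\frac1\kappa\oint\frac T{\delta_c}|dS|.\label{tmin}
\end{equation}
Conversely, the choice $\delta=(1-\epsilon)\delta_c$ fixes $y$ along the loop, and $dt=dS/\kappa y$ turns it into an ideal engine.
Its efficiency and period tend to $\eta$ and $\mathcal T_{\rm min}$ as $\epsilon\to0$.
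By the construction above, real engines come arbitrarily close to this loop, efficiency, and period.
In this sense Eq.~(\ref{tmin}) is sharp for every loop and every temperature ratio.

When the cap $\delta_c=T$ is inactive, Eq.~(\ref{tmin}) coincides with Eq.~(\ref{main}).
This is always so for $T_{\rm max}\le4T_{\rm min}$.
Indeed, with $z=\sqrt{1-\eta}$, the uncapped equation for $c$ reads
\[
z^2\oint\sqrt T\big(\sqrt T-c/z\big)[dS]_+=\oint\big(T+c\sqrt T\big)[dS]_-.
\]
If $c/z>\sqrt{T_{\rm min}}$, the left side would be at most $2z^2T_{\rm min}\Delta S$ and the right side at least $(1+z)T_{\rm min}\Delta S$, which is impossible for $z<1$.
Equations~(\ref{main}) and (\ref{tmin}), with their sharpness, are the main result of this Letter.

We turn to the consequences.
The first is a finite-time version of Eq.~(\ref{carnot}) that does not refer to the shape of the loop.
Denote time averages by an overline, and put $a=\Delta S/\kappa\mathcal T=\overline{[y]_\pm}$.
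Let $f$ be the fraction of the period in which $y>0$.
Since $y>-1$, we have $a<1-f$.
Applying Jensen's inequality to the concave function $y/(1+y)$ on each of the two parts of the period, Eq.~(\ref{flux}) gives
\begin{equation}
\frac{Q_{\rm in}}{\kappa\mathcal T}\le\frac{T_{\rm max}\,af}{f+a},\qquad
\frac{Q_{\rm out}}{\kappa\mathcal T}\ge\frac{T_{\rm min}\,a(1-f)}{1-f-a}.\label{jensen}
\end{equation}
Thus $Q_{\rm out}/Q_{\rm in}\ge(T_{\rm min}/T_{\rm max})\{1+a/[f(1-a-f)]\}$.
The right side is smallest at $f=(1-a)/2$, so
\begin{equation}
\eta\le1-\frac{T_{\rm min}}{T_{\rm max}}\left(\frac{\kappa\mathcal T+\Delta S}{\kappa\mathcal T-\Delta S}\right)^2.\label{ftcarnot}
\end{equation}
Eliminating $a$ from Eq.~(\ref{jensen}) instead gives $\kappa\mathcal T(T_{\rm max}/Q_{\rm in}-T_{\rm min}/Q_{\rm out})\ge1/f+1/(1-f)\ge4$, that is,
\begin{equation}
P\le\frac{\kappa T_{\rm max}}4\,\frac{\eta(\eta_{\rm C}-\eta)}{1-\eta}.\label{tradeoff}
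\end{equation}
Equality requires an ideal engine that uses only the two extreme baths, with $y$ constant on each.
It then holds for $f=(1-a)/2$ in Eq.~(\ref{ftcarnot}) and for $f=1/2$ in Eq.~(\ref{tradeoff}).
The curve in Eq.~(\ref{tradeoff}) is familiar as the optimum of the endoreversible model and of its weak-damping realizations~\cite{CY,DKL,Chen}.
Here it is a limit that no potential, number of baths, or quantum coherence can overcome at a given $\kappa$.

Second, suppose that a nonconstant protocol $T(t)$ is imposed and only the potential can be chosen.
Put $\theta^*=(\overline{\sqrt T})^2$ and $b^*=\overline{[\sqrt{T/\theta^*}-1]_\pm}$, which is the same for both signs.
For $0<b\le b^*$, define $\theta_\pm$ and $q_\pm$ by
\begin{equation}
\overline{\big[\sqrt{T/\theta_\pm}-1\big]_\pm}=b,\quad
q_\pm=\overline{\sqrt T\big[\sqrt T-\sqrt{\theta_\pm}\big]_\pm}.
\end{equation}
By monotonicity, $\theta_\pm$ are unique and $T_{\rm min}<\theta_-\le\theta^*\le\theta_+<T_{\rm max}$, with $\theta_-=\theta_+$ only at $b=b^*$.
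We show that the power--efficiency front is
\begin{equation}
P_b=\kappa(q_+-q_-),\qquad\eta_b=1-q_-/q_+.\label{front}
\end{equation}
These values are attained by the ideal engine $y=[\sqrt{T/\theta_+}-1]_+-[\sqrt{T/\theta_-}-1]_-$.
It exchanges no heat while $\theta_-<T<\theta_+$, much as intermediate reservoirs can remain unused in endoreversible engines~\cite{Amelkin}.

For an arbitrary engine, we apply Eq.~(\ref{key}) with $\theta=\min(T,\theta_+)$ when $\dot S>0$ and with $\theta=\max(T,\theta_-)$ when $\dot S<0$.
Since $j\le0$ whenever $\dot S\le0$, at all times
\begin{align*}
{[j]_+}&\le\theta_+[\dot S]_++\kappa\big[\sqrt T-\sqrt{\theta_+}\big]_+^2,\\
{[j]_-}&\ge\theta_-[\dot S]_--\kappa\big[\sqrt T-\sqrt{\theta_-}\big]_-^2.
\end{align*}
Averaging and using $q_\pm=\theta_\pm b\pm\overline{[\sqrt T-\sqrt{\theta_\pm}]_\pm^2}$, we obtain
\begin{equation}
\frac{Q_{\rm in}}{\kappa\mathcal T}\le q_++\theta_+(a-b),\quad
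\frac{Q_{\rm out}}{\kappa\mathcal T}\ge q_-+\theta_-(a-b).\label{tangent}
\end{equation}
Thus $P\le P_b+\kappa(\theta_+-\theta_-)(a-b)$.
At $b=b^*$, this bounds the power of every engine by $P_{b^*}$.
For $b<b^*$, it shows that $P\ge P_b$ forces $a\ge b$.
As $q_-/q_+\le\theta_-/\theta_+$, Eq.~(\ref{tangent}) then gives $\eta\le\eta_b$.
Since $dP_b/db=\kappa(\theta_+-\theta_-)$, the power $P_b$ rises continuously from $0$ to $P_{b^*}$, and Eq.~(\ref{front}) is the whole front.

Its end point gives the maximum power and the efficiency at maximum power:
\begin{align}
P^*&=\kappa\big(\overline T-\theta^*\big),\\
\eta^*&=1-\frac{\overline{\sqrt T[\sqrt T-\sqrt{\theta^*}]_-}}{\overline{\sqrt T[\sqrt T-\sqrt{\theta^*}]_+}}\le1-\sqrt{\frac{T_{\rm min}}{T_{\rm max}}}.\label{emp}
\end{align}
The last step uses $\overline{[\sqrt T-\sqrt{\theta^*}]_+}=\overline{[\sqrt T-\sqrt{\theta^*}]_-}$, and it is an equality exactly when heat is exchanged only at $T_{\rm max}$ and $T_{\rm min}$.
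The value $P^*$ was found in Ref.~\cite{Movilla} for a harmonic trap at low friction; it is now seen to be the supremum over all potentials.
When the power is maximized over the potential, the Curzon--Ahlborn value~\cite{CA} therefore replaces the bound $\eta_{\rm C}/2$ of Ref.~\cite{Izumida} at any temperature ratio.
For example, $\sqrt T\propto1+s\cos(2\pi t/\mathcal T)$ with $0<s<1$ gives $\eta^*=2s/(4/\pi+s)$, compared with $2s/(1+s)$ for the two extreme baths.

Third, level spacing can only lower this front.
Suppose that every nonzero Bohr frequency excited by the bath is at least $\omega_0$, and let $\theta\le T_{\rm max}$.
For $\beta>0$, the left side of Eq.~(\ref{term}) is positive only if $\beta$ lies between $\hbar\omega/T$ and $\hbar\omega/\theta$.
In that case $\zeta\ge\hbar\omega_0/T_{\rm max}$ in Eq.~(\ref{mvt}), and $C$ is decreasing.
We may thus multiply the right side of Eq.~(\ref{term}) by $C(\hbar\omega_0/T_{\rm max})$; for $\beta\le0$ this only weakens that inequality.
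Equation~(\ref{tangent}) used only $\theta\le T_{\rm max}$, so the bound (\ref{front}) holds with every $P_b$ reduced by this factor, which is exponentially small for $\hbar\omega_0\gg T_{\rm max}$.
With or without a gap, approaching $\eta_{\rm C}$ at finite power~\cite{Miura,TF} requires either $\kappa\to\infty$ or a coupling outside the class treated here.

We close with the range of validity.
Equation~(\ref{exact}) needs only the first and second laws, whereas the bounds containing $\kappa$ assume Markovian Ohmic baths.
If several such baths act at once, or if the friction varies in time, Eq.~(\ref{key}) holds for the contribution of each bath $B$ with its own rate $\kappa_B(t)$.
The upper bounds (\ref{ftcarnot})--(\ref{emp}) then follow unchanged, provided that $\kappa$ is the mean total rate, overlines denote averages over times and baths with weight $\kappa_B(t)$, and positive and negative parts are taken bath by bath.
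Our construction approaches the bounds with increasingly stiff traps, and Eq.~(\ref{gauss}) gives its exact excess loss at finite stiffness.
We have not determined the optimum under a prescribed limit on the stiffness, or for baths with memory.

\end{document}
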